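\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
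\newcommand{\Dbgr}{\mathrm{D}^{\mathrm{b}}_{\mathrm{gr}}}
\newcommand{\Dsg}{\mathrm{D}^{\mathrm{sg}}_{\mathrm{gr}}}
\newcommand{\Dusg}{\mathrm{D}^{\mathrm{sg}}}
\newcommand{\Dqgr}{\mathrm{D}_{\mathrm{qgr}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\uExt}{\underline{\Ext}}
\newcommand{\RHom}{\mathbf{R}\underline{\Hom}}

\begin{document}
\title{Orlov's Theorem without the Gorenstein hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Sridhar extended Orlov's Theorem on graded singularity categories to Gorenstein dg-algebras whose cohomological degree zero part is well behaved. We prove a version with no Gorenstein hypothesis: the singularity category is obtained from the category that Orlov's Theorem would predict by inverting one explicit endofunctor. This endofunctor is already invertible, for an algebra and its opposite, exactly in the Gorenstein case. There we recover the Brown--Sridhar theorem with no condition on the degree zero part. As an application, we show that sufficiently ample cones over smooth projective varieties with a tilting bundle have the same singularity categories, up to summands, as finite dimensional algebras.
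\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field, $X$ a projective $\kk$-scheme with $H^0(X,\OO_X)=\kk$, $L$ an ample line bundle on $X$, and $R=\bigoplus_{j\ge0}H^0(X,L^j)$. When $R$ is Gorenstein, Orlov's Theorem \cite{Orlov} says that the derived category $\Db(X)$ and the graded singularity category $\Dsg(R)$ differ by finitely many exceptional objects, and that they agree in the Calabi--Yau case. The hypothesis is restrictive: it forces $\omega_X$ to be a power of $L$. Moreover, the conclusion fails for every $R$ that is not Gorenstein (Theorem~\ref{thm:gor}).

This paper determines what replaces Orlov's Theorem in general. Given an exact endofunctor $\Theta$ of a triangulated category $\cK$, write $\cK[\Theta^{-1}]$ for the colimit of $\cK\xrightarrow{\Theta}\cK\xrightarrow{\Theta}\cdots$. Here is a special case of our main result. Its hypothesis holds for all large powers of any ample line bundle.

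\begin{thm}\label{thm:geom}
Suppose $H^p(X,L^j)=0$ for all $p,j>0$. Then $\Dsg(R)\simeq\Db(X)[\Theta^{-1}]$, where
\[
\Theta(\cF)=\cone\bigl(\RG(X,\cF)\otimes_\kk\OO_X\to\cF\bigr)\otimes L .
\]
\end{thm}

We work with dg-algebras $A$ that carry an internal grading as well as a cohomological one. Let $q\colon\Dbgr(A)\to\Dsg(A)$ be the quotient of the bounded derived category by the perfect modules, and let $\pi\colon\Dbgr(A)\to\Dqgr(A)$ be its quotient by the modules with finite dimensional cohomology. The closest earlier result is the following theorem of Brown and Sridhar. It is Orlov's Theorem when $A$ equals its cohomological degree zero part $A^0$.

\begin{thm}[\cite{BS}, Theorem 1.3]\label{thm:BS}
Let $A$ be as in Setup~\ref{setupBS}. Assume that $A$ is Gorenstein with parameter $a$ (Definition~\ref{def:gor}), and that $A^0$ is Gorenstein or commutative. For each $i\in\Z$:
\begin{enumerate}
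\item If $a>0$, then $\Dqgr(A)=\langle\pi A(-i-a+1),\dots,\pi A(-i),\Phi_i\Dsg(A)\rangle$.
\item If $a<0$, then $\Dsg(A)=\langle q\kk(-i),\dots,q\kk(-i+a+1),\Psi_i\Dqgr(A)\rangle$.
\item If $a=0$, then $\Dsg(A)\simeq\Dqgr(A)$.
\end{enumerate}
Here $\Phi_i$ and $\Psi_i$ are fully faithful, the listed objects are exceptional, and the semiorthogonal decompositions are admissible.
\end{thm}

It is enough for $A^0$ to have a balanced dualizing complex \cite[Remark 4.6]{BS}. Burke--Stevenson \cite{BuS} and Iyama--Yang \cite{IY} extended Orlov's Theorem to rings that are not connected. All of these results assume a Gorenstein condition.

We replace the two hypotheses of Theorem~\ref{thm:BS} by one finiteness condition that follows from either of them. Say that $A$ satisfies \emph{condition $\chi^+$} if
\[
\dim_\kk\uExt^*_A(\kk,M)_{\ge i}<\infty\qquad\text{for all }M\in\Dbgr(A)\text{ and }i\in\Z .
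\]
This is a form of Artin--Zhang's condition $\chi$ \cite{AZ} in which all cohomological degrees are taken together. It holds whenever $H(A)$ is graded commutative and Noetherian (Proposition~\ref{prop:examples}). The role of the Gorenstein parameter is played by
\[
a(A)\coloneqq-\sup\{j:\uExt^*_A(\kk,A)_j\ne0\},
\]
which lies in $\Z\cup\{\infty\}$ under condition $\chi^+$. In our main result, $H(A)$ need not be bounded or concentrated in nonpositive cohomological degrees.

\begin{thm}\label{main}
Let $A$ be as in Setup~\ref{setup}, assume condition $\chi^+$, and fix an integer $a\le a(A)$. Let $\cK\subseteq\Dbgr(A)$ be the full subcategory of modules $M$ with $H(M)_{<0}=0$ and $\uExt^*_A(\kk,M)_{\ge-a}=0$. The functor
\[
\Theta(M)=\cone(M_0\otimes_\kk A\to M)(1)
\]
preserves $\cK$, and $q$ induces an equivalence
\[
\cK[\Theta^{-1}]\xrightarrow{\ \simeq\ }\Dsg(A)
\]
under which $\Theta$ becomes the twist $(1)$. Moreover:
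\begin{enumerate}
\item If $a>0$, then $\pi$ is fully faithful on $\cK$, and $\Dqgr(A)=\langle\pi\cK,\pi A(1),\dots,\pi A(a)\rangle$.
\item If $a<0$, then $\cK=\langle\kk,\kk(-1),\dots,\kk(a+1),\RG_{\ge-a}\Dqgr(A)\rangle$, where the truncated global sections functor $\RG_{\ge-a}$ is fully faithful.
\item If $a=0$, then $\pi\colon\cK\to\Dqgr(A)$ is an equivalence.
\end{enumerate}
The objects listed in (1) and (2) are exceptional.
\end{thm}

The hypothesis cannot be weakened, because each of (1)--(3) implies condition $\chi^+$ (Remark~\ref{rem:sharp}). The next result says that $\Theta$ is invertible precisely in the Gorenstein case.

\begin{thm}\label{thm:gor}
Let $A$ be as in Setup~\ref{setupBS}. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is Gorenstein.
\item[(b)] Each of $A$ and $A^{\op}$ satisfies condition $\chi^+$, and for each of them $\Theta\colon\cK\to\cK$ is fully faithful for some choice of $a$.
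\end{enumerate}
In this case $a$ is the Gorenstein parameter, $\Theta$ is an equivalence, and the conclusions of Theorem~\ref{thm:BS} hold with no assumption on $A^0$. If $A$ is graded commutative, then (a) and (b) are also equivalent to each of the following:
\begin{enumerate}
\item[(c)] The conclusion of Theorem~\ref{thm:BS} holds for some integer $a$ and some $\kk$-linear functors.
\item[(d)] All morphism spaces in $\Dsg(A)$ are finite dimensional.
\end{enumerate}
\end{thm}

Theorem~\ref{main} has a mirror image, Theorem~\ref{thm:dual}, which builds $\Dqgr(A)$ from $\Dsg(A)$. It covers, for instance, every connected graded Noetherian algebra of finite injective dimension on both sides, whether or not condition $\chi^+$ holds.

Our argument also allows the internal degree zero part of $A$ to be larger than $\kk$. Applying it to two different algebras gives the following, where $\Dusg$ denotes the ungraded singularity category.

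\begin{thm}\label{thm:tilting}
Suppose $X$ is smooth and has a tilting bundle, and let $L$ be a sufficiently large power of an ample line bundle. There is a finite dimensional graded algebra $B$ such that $\Dsg(B)\simeq\Dsg(R)$, and such that $\Dusg(B)$ and $\Dusg(R)$ have equivalent idempotent completions.
\end{thm}

Several ingredients come from earlier work. The construction $\cK[\Theta^{-1}]$ is Heller's stabilization \cite{Heller}. Keller--Vossieck \cite{KV} and Beligiannis \cite{Bel} used it to obtain singularity categories from stable module categories by inverting the syzygy functor. The subcategories we use are modeled on those in \cite{Orlov}. For Gorenstein rings, the grading twist on $\Dsg(A)$ was described by functors like $\Theta$ in \cite{BFK,KMV}. For Iwanaga--Gorenstein algebras with finitely many nonzero graded pieces, $q\colon\cK\to\Dsg(A)$ is the Happel functor studied by Minamoto--Yamaura \cite{MY}. The duality argument that removes the hypothesis on $A^0$ is the one used for rings in \cite[Corollary 2.6]{IY}. Finally, (d)$\Rightarrow$(a) in Theorem~\ref{thm:gor} is a graded analogue of a theorem of Avramov--Veliche \cite{AV}.

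The paper is organized as follows. Section~\ref{sec:background} contains background. Section~\ref{sec:stab} proves a purely categorical form of Theorem~\ref{main} and studies condition $\chi^+$. Theorems~\ref{thm:geom}, \ref{main} and~\ref{thm:gor} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:tilting} in Section~\ref{sec:app}.

\begin{notation}
Subscripts denote internal degrees and superscripts cohomological degrees, with $M(m)^j_i=M^j_{i+m}$ and $M[m]^j_i=M_i^{j+m}$. Modules are right modules, and subcategories are strictly full. We write $\Hom^*(M,N)=\bigoplus_p\Hom(M,N[p])$, so that $\uExt^*_A(M,N)_j=\Hom^*(M(-j),N)$. We abbreviate both $\RHom_A(-,A)$ and $\RHom_{A^{\op}}(-,A)$ by $(-)^\vee$.
\end{notation}

\section{Derived categories of dg-algebras}\label{sec:background}

A \emph{dg-algebra} is a bigraded $\kk$-algebra with a differential of bidegree $(0,1)$ satisfying the Leibniz rule. We let $\Dbgr(A)$ be the subcategory of the derived category of bigraded dg-modules formed by the $M$ with $H(M)$ finitely generated over $H(A)$. A module is \emph{perfect} if it lies in the thick subcategory generated by the $A(j)$.

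\begin{setup}\label{setup}
$A$ is a dg-algebra such that $A_i=0$ for $i<0$, $A_0=\kk$, and $H(A)$ is right Noetherian.
\end{setup}

In this situation $\dim_\kk H(M)_{\le i}<\infty$ for all $M\in\Dbgr(A)$ and $i\in\Z$. The setting of \cite{BS} is the following special case, in which our $\Dbgr(A)$ agrees with theirs by \cite[Proposition 2.17]{BS}.

\begin{setup}\label{setupBS}
$A$ is as in Setup~\ref{setup}, $A^j=0$ for $j>0$, the ring $H^0(A)$ is left and right Noetherian, and $H(A)$ is finitely generated over $H^0(A)$ on both sides.
\end{setup}

\begin{lemma}\label{lem:approx}
Let $A$ be as in Setup~\ref{setupBS} and $M,N\in\Dbgr(A)$. Then $\dim_\kk\Hom(M,N)<\infty$. Each $H^p(M^\vee)$ is finitely generated over $H^0(A)$, and it vanishes for $p\ll0$.
\end{lemma}

\begin{proof}
By repeatedly killing the top cohomology with a finite free module, we obtain, for each $t$, a perfect module $F$ and a map $F\to M$ whose cone has cohomology only in cohomological degrees $<t$. Such a cone has no nonzero maps to a module with cohomology in degrees $\ge t$. Given $p_0$, it follows that for $t\ll0$ we have $\Hom(M,N)\cong\Hom(F,N)$, and $H^p(M^\vee)\cong H^p(F^\vee)$ for all $p\le p_0$.
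\end{proof}

\begin{defn}[\cite{BS}, Definition 2.18]\label{def:gor}
A dg-algebra $A$ as in Setup~\ref{setupBS} is \emph{Gorenstein with parameter $a$} if:
\begin{enumerate}
\item $(-)^\vee$ sends $\Dbgr(A)$ to $\Dbgr(A^{\op})$ and $\Dbgr(A^{\op})$ to $\Dbgr(A)$;
\item $M\to M^{\vee\vee}$ is an isomorphism for all $M$ in either category;
\item $\RHom_A(\kk,A)\cong\kk(a)[-n]$ for some $n\in\Z$.
\end{enumerate}
\end{defn}

For graded commutative $A$, condition (3) implies (1) and (2), by the bigraded form of \cite[Theorem I]{FIJ}; see \cite[Remark 2.19]{BS}.

\subsection{Semiorthogonal decompositions}

We write $\cB=\langle\cB_1,\dots,\cB_n\rangle$ if the triangulated subcategories $\cB_i$ generate $\cB$ as a triangulated category and $\Hom(\cB_i,\cB_j)=0$ for $i>j$. A subcategory is right (left) \emph{admissible} if its inclusion has a right (left) adjoint. The decomposition is \emph{admissible} if every $\langle\cB_1,\dots,\cB_i\rangle$ is both left and right admissible.

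Suppose $\cB=\langle\cB_1,\cB_2\rangle$. Then $\cB_1=\cB_2^\perp$ and $\cB_2={}^\perp\cB_1$, and each object $M$ lies in a functorial triangle $M''\to M\to M'\to$ with $M'\in\cB_1$ and $M''\in\cB_2$. We have $\Hom_{\cB/\cB_2}(N,M)=\Hom(N,M')$ and $\Hom_{\cB/\cB_1}(M,N)=\Hom(M'',N)$. A triangulated subcategory occurs as some $\cB_2$ if and only if it is right admissible, and as some $\cB_1$ if and only if it is left admissible.

The next setup records the formal properties of $\Dbgr(A)$ that we need.

\begin{setup}\label{setupC}
$\cC$ is a triangulated category with an exact automorphism $(1)$ and triangulated subcategories $\cC_{\ge0},\cP_0,\cS_0$. We write $\cC_{\ge i},\cP_i,\cS_i$ for their images under $(-i)$, and we assume
\[
\cC=\bigcup_i\cC_{\ge i},\qquad\cC_{\ge0}=\langle\cC_{\ge1},\cP_0\rangle=\langle\cS_0,\cC_{\ge1}\rangle .
\]
\end{setup}

Let $\cP$ be the triangulated subcategory generated by all the $\cP_j$, and let $\cP_{<i}$ and $\cP_{\ge i}$ be generated by those with $j<i$ and $j\ge i$. Define $\cS$, $\cS_{<i}$, $\cS_{\ge i}$ likewise. By iteration, for $i\le r$,
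\begin{equation}\label{eq:iterate}
\cC_{\ge i}=\langle\cC_{\ge r},\cP_{r-1},\dots,\cP_i\rangle=\langle\cS_i,\dots,\cS_{r-1},\cC_{\ge r}\rangle .
\end{equation}
Taking the union over $i$ gives
\begin{equation}\label{eq:basic}
\cC=\langle\cC_{\ge r},\cP_{<r}\rangle=\langle\cS_{<r},\cC_{\ge r}\rangle .
\end{equation}
So the inclusion of $\cC_{\ge r}$ has a left adjoint $\lambda_r$ and a right adjoint $\tau_r$. The subcategories $\cP$ and $\cS$ are thick, being increasing unions of orthogonals. We denote the quotient functors by $q\colon\cC\to\cC/\cP$ and $\pi\colon\cC\to\cC/\cS$. Verdier quotients commute with increasing unions of subcategories, so
\begin{equation}\label{eq:homs}
\begin{aligned}
\Hom(qM,qN)&=\colim_r\Hom(M,\lambda_rN)=\colim_r\Hom(\lambda_rM,\lambda_rN),\\
\Hom(\pi M,\pi N)&=\colim_r\Hom(\tau_rM,N).
\end{aligned}
\end{equation}

\begin{lemma}[cf.\ \cite{Orlov}, Lemma 2.3]\label{lem:datum}
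Let $A$ be a dg-algebra with $A_i=0$ for $i<0$ and $H(A)$ right Noetherian. Assume that $V\Lo_{A_0}A\in\Dbgr(A)$ for all $V\in\Db(A_0)$. The functors $V\mapsto V\Lo_{A_0}A$ and $V\mapsto V$ from $\Db(A_0)$ to $\cC=\Dbgr(A)$ are fully faithful. Their images $\cP_0$ and $\cS_0$, together with $\cC_{\ge0}=\{M:H(M)_{<0}=0\}$, satisfy Setup~\ref{setupC}.
\end{lemma}

\begin{proof}
Adjunction gives $\Hom(V\Lo_{A_0}A,M)=\Hom_{\Db(A_0)}(V,M_0)$. Any $M\in\cC_{\ge0}$ has a semi-free resolution $F$ generated in nonnegative internal degrees. Then $F_0$ is semi-free over $A_0$, so $\Hom(M,V)=\Hom_{\Db(A_0)}(M_0,V)$. These two formulas give full faithfulness and both orthogonality relations. For $M\in\cC_{\ge0}$, the cone of $M_0\Lo_{A_0}A\to M$ lies in $\cC_{\ge1}$, and there is a triangle $M_{\ge1}\to M\to M_0\to$. This gives the two decompositions.
\end{proof}

If every object of $\Db(A_0)$ is perfect, then the lemma applies and $\cP$ is the category of perfect modules. In Setup~\ref{setup}, the categories $\cP_j$ and $\cS_j$ are generated by the exceptional objects $A(-j)$ and $\kk(-j)$, and we have $\cC/\cP=\Dsg(A)$ and $\cC/\cS=\Dqgr(A)$.

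\section{Singularity categories as stabilizations}\label{sec:stab}

\subsection{The categorical statement}

Let $\cC$ be as in Setup~\ref{setupC}, and put
\[
\cW_i\coloneqq(\cS_{\ge i})^\perp,\qquad\cD_i\coloneqq\cC_{\ge i}\cap\cW_i .
\]
The categories $\cW_i=\cW_0(-i)$ increase with $i$, and $\cS_{<i}\subseteq\cW_i$.

\begin{lemma}\label{lem:window}
If $M\in\cC_{\ge i}$ and $N\in\cW_i$, then $\Hom(M,N)\cong\Hom(\pi M,\pi N)$. If $\cS_{\ge0}$ is right admissible in $\cC$, then $\cC=\bigcup_j\cW_j$, and $\pi\colon\cD_i\to\cC/\cS$ is an equivalence for all $i$.
\end{lemma}

\begin{proof}
For $r\ge i$, the cone of $\tau_rM\to M$ lies in $\cS_{\ge i}$ by \eqref{eq:iterate}. So the first claim follows from \eqref{eq:homs}.

Now assume admissibility. Every $M\in\cC$ lies in a triangle $S\to M\to W\to$ with $S\in\cS_{\ge i}$ and $W\in\cW_i$. For $j\gg0$ we have $S\in\cS_{<j}$, and hence $M\in\cW_j$. The cone of $\tau_iW\to W$ lies in $\cS_{<i}\subseteq\cW_i$. Thus $\tau_iW\in\cD_i$ and $\pi\tau_iW\cong\pi M$.
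\end{proof}

We write $\RG_{\ge i}\colon\cC/\cS\to\cD_i$ for the inverse equivalence. By the lemma it is right adjoint to $\pi\colon\cC_{\ge i}\to\cC/\cS$, so it agrees with the truncated global sections functor of \cite{BS,Orlov}.

Let $\Theta$ be an exact endofunctor of a triangulated category $\cK$. The objects of $\cK[\Theta^{-1}]$ are pairs $(M,r)$ with $M\in\cK$ and $r\ge0$, and
\[
\Hom\bigl((M,r),(N,s)\bigr)=\colim_t\Hom_\cK(\Theta^{t-r}M,\Theta^{t-s}N).
\]
Its exact triangles are those isomorphic to the image of an exact triangle in one of the copies of $\cK$.

\begin{thm}\label{thm:abstract}
Let $\cC$ be as in Setup~\ref{setupC}, and assume $\cS_{\ge0}$ is right admissible in $\cC$. Let $a$ be an integer such that $\Hom(\cS_j,\cP_0)=0$ for all $j>-a$. Set $\cK=\cC_{\ge0}\cap\cW_{-a}$ and $\Theta(M)=(\lambda_1M)(1)$. Then $\Theta$ preserves $\cK$, and $(M,r)\mapsto qM(-r)$ is an equivalence $\cK[\Theta^{-1}]\to\cC/\cP$. Moreover,
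\[
\cD_{-a}=\langle\cK,\cP_{-1},\dots,\cP_{-a}\rangle\ \text{ if }a\ge0,\qquad
\cK=\langle\cS_0,\dots,\cS_{-a-1},\cD_{-a}\rangle\ \text{ if }a\le0 .
\]
\end{thm}

\begin{proof}
The assumption on $a$ says that $\cP_{<r}\subseteq\cW_{r-a}$ for all $r$. The cone of $M\to\lambda_rM$ lies in $\cP_{<r}$, so
\begin{equation}\label{eq:key}
\lambda_r(\cW_{r-a})\subseteq\cC_{\ge r}\cap\cW_{r-a}=\cK(-r).
\end{equation}
Since $\cK\subseteq\cW_{1-a}$, the case $r=1$ shows that $\Theta$ preserves $\cK$.

Identify the $r$th copy of $\cK$ with $\cK(-r)$. The system defining $\cK[\Theta^{-1}]$ becomes
\[
\cK\xrightarrow{\lambda_1}\cK(-1)\xrightarrow{\lambda_2}\cK(-2)\xrightarrow{\lambda_3}\cdots .
\]
The units $M\to\lambda_rM$ give isomorphisms of exact functors $q\cong q\lambda_r$. Hence $q$ induces an exact functor on the colimit, and it is fully faithful by \eqref{eq:homs}. Any $M\in\cC$ lies in $\cW_{r-a}$ for some $r\ge0$, by Lemma~\ref{lem:window}. Then $qM\cong q\lambda_rM$, and $\lambda_rM\in\cK(-r)$ by \eqref{eq:key}. So the functor is essentially surjective.

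If $a\ge0$, then \eqref{eq:iterate} gives $\cC_{\ge-a}=\langle\cC_{\ge0},\cP_{-1},\dots,\cP_{-a}\rangle$. All components but the first lie in $\cW_{-a}$. So an object lies in $\cW_{-a}$ if and only if its component in $\cC_{\ge0}$ does, which proves the first decomposition. If $a\le0$, argue in the same way with $\cC_{\ge0}=\langle\cS_0,\dots,\cS_{-a-1},\cC_{\ge-a}\rangle$.
\end{proof}

\begin{remark}\label{rem:op}
Setup~\ref{setupC} is preserved when we replace $\cC$ by $\cC^{\op}$ and exchange $\cP_0$ with $\cS_0$. So both results above have duals. The dual of Lemma~\ref{lem:window} says that if $\cP_{\ge0}$ is left admissible, then $q\colon\cC_{\ge i}\cap{}^\perp\cP_{\ge i}\to\cC/\cP$ is an equivalence.
\end{remark}

\subsection{Condition $\chi^+$}

Now let $A$ be as in Setup~\ref{setup} and $\cC=\Dbgr(A)$. Then $\cW_i$ consists of the $M$ with $\uExt^*_A(\kk,M)_{\ge i}=0$. We record two observations. First,
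\begin{equation}\label{eq:betti}
\dim_\kk\uExt^*_A(M,\kk)_{\ge i}<\infty\qquad\text{for all }M\in\cC\text{ and }i\in\Z .
\end{equation}
Indeed, this is clear for perfect modules, and the space vanishes for $M\in\cC_{\ge1-i}$; now use \eqref{eq:basic}. Second, suppose $M\in\cW_{j+1}$ and that $U=\Hom^*(\kk(-j),M)$ is finite dimensional. Since $\kk(-j)$ is exceptional and lies in $\cW_{j+1}$, the evaluation map satisfies
\begin{equation}\label{eq:ev}
\cone\bigl(U\otimes_\kk\kk(-j)\to M\bigr)\in\cW_j .
\end{equation}

\begin{prop}\label{prop:chi}
The following are equivalent:
\begin{enumerate}
\item $A$ satisfies condition $\chi^+$.
\item $\cS_{\ge0}$ is right admissible in $\cC$.
\item For some (equivalently, every) $i$, the functor $\pi\colon\cD_i\to\Dqgr(A)$ is essentially surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). Each $M$ lies in some $\cW_j$. Finitely many applications of \eqref{eq:ev} then give a map $M\to W$ with $W\in\cW_0$ and cone in $\cS_{\ge0}$. This proves (2). Lemma~\ref{lem:window} shows that (2) implies (3), and twisting shows that (3) does not depend on $i$.

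Assume (3). Given $M$ and $i$, there are $W\in\cW_i$ and maps $M\leftarrow M'\to W$ whose cones lie in $\cS$. For $S\in\cS$, the space $\uExt^*_A(\kk,S)_{\ge i}$ is finite dimensional by \eqref{eq:betti}. Hence so is $\uExt^*_A(\kk,M)_{\ge i}$.
\end{proof}

We use the following facts about balanced dualizing complexes over connected graded Noetherian algebras. Such a complex gives a duality between the bounded derived categories of right and left graded modules that reverses twists and fixes $\kk$. Commutative algebras and Gorenstein algebras have one \cite{Yek}. If $C\to C'$ is finite on both sides and $C$ has one, then so does $C'$, by \cite[Theorem 6.3]{VdB} and \cite[Section 8]{AZ}.

\begin{prop}\label{prop:examples}
Suppose $H(A)$, with its internal grading, is Noetherian and has a balanced dualizing complex. Then $A$ satisfies condition $\chi^+$. This applies when $H(A)$ is graded commutative. It also applies when $A$ is as in Setup~\ref{setupBS} and $A^0$ or $H^0(A)$ is commutative, is Gorenstein, or has a balanced dualizing complex.
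\end{prop}

\begin{proof}
Write $H=H(A)$, and let $\mathbb{D}$ be the duality. For $M\in\cC$ we have
\[
\uExt^*_H(\kk,H(M))\cong\uExt^*_{H^{\op}}(\mathbb{D}H(M),\kk).
\]
By \eqref{eq:betti} for $H^{\op}$, this is finite dimensional in internal degrees $\ge i$, for every $i$. It is the second page of the conditionally convergent Eilenberg--Moore spectral sequence for $\uExt^*_A(\kk,M)$. The differentials preserve internal degree. In each internal degree the spectral sequence therefore degenerates at a finite page, and so it converges strongly \cite[Theorem 7.1]{Boardman}. This gives condition $\chi^+$.

If $H$ is graded commutative, it is finite over a finitely generated central subalgebra. In the remaining cases it is finite over $H^0(A)$, which has a balanced dualizing complex.
\end{proof}

For related results on the degreewise condition $\chi$ for dg-algebras, see \cite{BSS}.

\section{Proofs of Theorems~\ref{main} and~\ref{thm:gor}}\label{sec:proof}

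Theorem~\ref{main} now follows quickly. For Theorem~\ref{thm:gor}, we show that the Gorenstein condition and full faithfulness of $\Theta$ each lead to the decomposition
\begin{equation}\label{eq:gor}
\cC=\langle\cP_{\ge0},\cW_{-a}\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lem:datum} and Proposition~\ref{prop:chi} verify the first hypotheses of Theorem~\ref{thm:abstract}. The inequality $a\le a(A)$ says that $\Hom(\cS_j,\cP_0)=0$ for $j>-a$. The two definitions of $\cK$ agree, and so do those of $\Theta$, because $\lambda_1M\cong\cone(M_0\otimes_\kk A\to M)$ on $\cC_{\ge0}$. This formula also gives $q\Theta(M)\cong qM(1)$. Statements (1)--(3) follow from the decompositions in Theorem~\ref{thm:abstract} and the equivalence $\pi\colon\cD_{-a}\to\Dqgr(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
The ring $R$ satisfies condition $\chi^+$ by Proposition~\ref{prop:examples}. Serre's theorem identifies $\Dqgr(R)$ with $\Db(X)$, the twist with $-\otimes L$, and $\RG_{\ge i}(\cF)$ with $\bigoplus_{j\ge i}\RG(X,\cF\otimes L^j)$. By hypothesis, $R_{\ge1}\cong\RG_{\ge1}(\OO_X)$, and this lies in $\cW_1$. Since $\kk\in\cW_1$, we get $R\in\cW_1$; that is, $a(R)\ge0$. Apply Theorem~\ref{main} with $a=0$. For $M=\RG_{\ge0}(\cF)$ we have $M_0=\RG(X,\cF)$, so $\pi\Theta(M)$ is the stated cone.
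\end{proof}

\begin{lemma}\label{lem:orlov}
In the situation of Theorem~\ref{main}, suppose \eqref{eq:gor} holds. Then $q\colon\cK\to\Dsg(A)$ and $\Theta\colon\cK\to\cK$ are equivalences, and the conclusions of Theorem~\ref{thm:BS} hold.
\end{lemma}

\begin{proof}
By \eqref{eq:gor}, the category $\cP_{\ge0}$ is left admissible and $\cK=\cC_{\ge0}\cap{}^\perp\cP_{\ge0}$. So $q|_\cK$ is an equivalence by Remark~\ref{rem:op}. Since $q\Theta(M)\cong qM(1)$, so is $\Theta$.

By twisting, it suffices to treat $i=0$ in Theorem~\ref{thm:BS}. Parts (2) and (3) are now Theorem~\ref{main}(2) and (3). Let $a>0$. Twisting \eqref{eq:gor} gives $\cW_0={}^\perp\cP_{\ge a}$, so
\[
\cP_{\ge0}\cap\cW_0=\langle A(-a+1),\dots,A\rangle .
\]
Given $M\in\cD_0$, take the triangle $W\to M\to P\to$ from \eqref{eq:gor}. Then $W\in\cK\subseteq\cD_0$, and hence $P\in\cP_{\ge0}\cap\cW_0$. Thus $\cD_0=\langle A(-a+1),\dots,A,\cK\rangle$, and applying $\pi$ gives part (1).

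For admissibility it is enough that $\Hom^*(E,M)$ and $\Hom^*(M,E)$ be finite dimensional when $M\in\cC$ and $E$ is a twist of $A$ or $\kk$. For $\kk$ this is condition $\chi^+$ and \eqref{eq:betti}. It is clear for $\Hom^*(A,M)$. Finally, $\Hom^*(M,A)=\Hom^*(P,A)$, where $P$ is the component of $M$ in $\cP_{\ge0}$.
\end{proof}

\begin{prop}\label{prop:converse}
In the situation of Theorem~\ref{main}, suppose $\Theta\colon\cK\to\cK$ is fully faithful. Then $\RHom_A(\kk,A)\cong\kk(a)[-n]$ for some $n$, and \eqref{eq:gor} holds. If $A$ is as in Setup~\ref{setupBS}, then also $M^\vee\in\Dbgr(A^{\op})$ for all $M\in\cC$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:orth}
\Hom(\cW_j,\cP_{\ge j+a})=0\qquad\text{for all }j .
\end{equation}
For $M,N\in\cK$, the map $\Hom^*(M,N)\to\Hom^*(\Theta M,\Theta N)=\Hom^*(M,\lambda_1N)$ is induced by $N\to\lambda_1N$, whose fiber is $H(N)_0\otimes_\kk A$. Hence $H(N)_0\otimes_\kk\Hom^*(M,A)=0$. If $N\in\cK$ is nonzero and $i\ge0$ is the least internal degree of $H(N)$, then $N(i)$ lies in $\cK$ and has nonzero cohomology in internal degree $0$. Therefore $\Hom^*(M,A)=0$ for all $M\in\cK$.

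For $M\in\cW_{-a}$ we now get $\Hom^*(M,A)=\Hom^*(\lambda_0M,A)=0$, by \eqref{eq:key}. Twisting, and using that the $\cW_j$ increase, gives \eqref{eq:orth}.

For $j<-a$ we have $\kk(-j)\in\cW_{-a}$, so $\uExt^*_A(\kk,A)_j=0$. Thus $\uExt^*_A(\kk,A)$ equals $V\coloneqq\Hom^*(\kk(a),A)$, which is finite dimensional by condition $\chi^+$. The cone of $V\otimes_\kk\kk(a)\to A$ lies in $\cW_{-a}$ by \eqref{eq:ev}. Applying $\Hom^*(-,A)$ and \eqref{eq:orth} gives $\kk\cong\Hom_\kk(V,V)$. So $V$ is spanned by a single map $\phi\colon\kk(a)\to A[n]$. This is the first claim.

Let $M\in\cW_{j+1}$ and $U=\Hom^*(\kk(-j),M)$. By \eqref{eq:ev} and \eqref{eq:orth}, the map
\[
U\otimes\phi(-j-a)\colon U\otimes_\kk\kk(-j)\to U\otimes_\kk A(-j-a)[n]
\]
extends along the evaluation map to some $f\colon M\to U\otimes_\kk A(-j-a)[n]$. Then $\uExt^*_A(\kk,f)$ is an isomorphism in internal degree $j$, and its target vanishes in all other internal degrees. So the fiber $M'$ of $f$ satisfies $\uExt^*_A(\kk,M')\cong\uExt^*_A(\kk,M)_{<j}$.

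By descending induction on $j$, for every $M\in\cC$ and $r\in\Z$ there is a triangle $W\to M\to P\to$ in which $W\in\cW_{r-a}$ and $P$ is a finite iterated extension of the modules
\[
\Hom^*(\kk(-j),M)\otimes_\kk A(-j-a)[n],\qquad j\ge r-a .
\]
The case $r=0$, together with \eqref{eq:orth}, proves \eqref{eq:gor}.

Finally, assume Setup~\ref{setupBS}, and choose $m$ with $H^p(M)=0$ for $p<m$. Then $\uExt^p_A(\kk,M)=0$ for $p<m$, so $H^p(P^\vee)=0$ for $p>n-m$. By \eqref{eq:orth}, the map $P^\vee\to M^\vee$ is a quasi-isomorphism in internal degrees $\le-r$. As $r$ is arbitrary, $H^p(M^\vee)=0$ for $p>n-m$. Lemma~\ref{lem:approx} now gives $M^\vee\in\Dbgr(A^{\op})$.
\end{proof}

\begin{prop}\label{prop:homfinite}
Let $A$ be graded commutative and as in Setup~\ref{setupBS}. If $\Hom(q\kk(-j),q\kk[p])$ is finite dimensional for all $j$ and $p$, then $A$ is Gorenstein.
\end{prop}

\begin{proof}
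Put $Y=\uExt^*_A(\kk,A)$, $E=\uExt^*_A(\kk,\kk)$ and $T=H(\kk\Lo_A\kk)$. The bigraded spaces $E$ and $T$ are dual to each other, and they are finite dimensional in each bidegree by \eqref{eq:betti}.

Since $A$ is graded commutative, $\RHom_A(\kk,A)$ can be computed as $\underline{\Hom}_A(\kk,I)$ for a K-injective resolution $I$ of $A$, and $A_{\ge1}$ acts by zero on this complex. For perfect $F$ we thus have natural isomorphisms
\begin{equation}\label{eq:split}
\uExt^*_A(\kk,F)\cong H\bigl(F\Lo_A\RHom_A(\kk,A)\bigr)\cong H(F\Lo_A\kk)\otimes_\kk Y .
\end{equation}
Let $F_r$ be the fiber of $\kk\to\lambda_r\kk$. It is perfect, and $\colim_rH(F_r\Lo_A\kk)=T$, because $\lambda_r\kk\Lo_A\kk$ lives in internal degrees $\ge r$. So \eqref{eq:homs} and \eqref{eq:split} give a long exact sequence
\[
\cdots\to T\otimes_\kk Y\to E\to\bigoplus_j\Hom^*(q\kk(-j),q\kk)\to\cdots .
\]
Hence $T\otimes_\kk Y$ is finite dimensional in each bidegree.

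Let $K$ be the Koszul complex over $A$ on homogeneous elements of $A^0$ that lift generators of the ideal $H^0(A)_{\ge1}$, and let $g$ be the sum of their degrees. Then $K$ is perfect, and $H(K)$ is nonzero and finite dimensional. Thus $K$ is an iterated extension of copies of $\kk$, placed in bidegrees $v_1,\dots,v_s$, say. By \eqref{eq:split}, $Y$ is a summand of $\uExt^*_A(\kk,K)$. So if $Y$ is nonzero in a bidegree $v$, then for some $\ell$ the space $E$ is nonzero in bidegree $v-v_\ell$, and $T$ is nonzero in bidegree $v_\ell-v$. Therefore
\[
\dim_\kk Y\le\sum_{\ell=1}^s\dim_\kk(T\otimes_\kk Y)_{v_\ell}<\infty .
\]

Let $u$ be the top internal degree of $H(K)$. It is also the top internal degree of $\uExt^*_A(\kk,K)$. By \eqref{eq:split}, $Y$ is nonzero, with top internal degree $u-g$. Let $y$ be its lowest internal degree. Filtering $K$ by internal degree shows that the lowest component of $H(K^\vee)$ is $\Hom_\kk(H(K)_u,Y_y)$, in degree $y-u$. But $K^\vee$ is a shift of $K(g)$, so this component is one dimensional and lies in degree $-g$. Hence $y=u-g$ and $\dim_\kk Y=1$. This is condition (3) of Definition~\ref{def:gor}, which suffices in the graded commutative case.
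\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gor}]
We mark the categories attached to $A^{\op}$ with primes.

(a)$\Rightarrow$(b). Let $a$ be the Gorenstein parameter. The duality $(-)^\vee$ sends $\cP_{\ge0}$ onto $\cP'_{<1}$ and $\cS_{\ge-a}$ onto $\cS'_{<1}$. Let $\cW\subseteq\cC$ correspond to $\cC'_{\ge1}$. Dualizing \eqref{eq:basic} for $A^{\op}$ gives
\[
\cC=\langle\cP_{\ge0},\cW\rangle=\langle\cW,\cS_{\ge-a}\rangle .
\]
The second equality shows that $\cW=\cW_{-a}$, and it gives condition $\chi^+$ by Proposition~\ref{prop:chi}. The first equality is then \eqref{eq:gor}. By Lemma~\ref{lem:orlov}, $\Theta$ is an equivalence and the conclusions of Theorem~\ref{thm:BS} hold. Since $\kk\cong\kk^{\vee\vee}$, the algebra $A^{\op}$ is also Gorenstein, and the same argument applies to it.

(b)$\Rightarrow$(a). Let $a$ and $a'$ be the integers chosen for $A$ and $A^{\op}$. Proposition~\ref{prop:converse} gives condition (1) of Definition~\ref{def:gor}, and it gives condition (3) on both sides, with parameters $a$ and $a'$. So $\kk^{\vee\vee}$ is a shift of $\kk(a'-a)$. The biduality map $\kk\to\kk^{\vee\vee}$ is nonzero, being adjoint to the identity of $\kk^\vee$. This forces $a'\le a$, and so $a'=a$ by symmetry. As $\kk$ is exceptional, the map is an isomorphism. Thus biduality holds on $\cS$.

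Let $M\in\cC_{\ge r}$. Then $\RHom_{A^{\op}}(\kk,M^\vee)\cong\RHom_A(M,\kk^\vee)$ is exact in internal degrees $>-a-r$. So $M^\vee\in\cW'_{1-a-r}$. By \eqref{eq:orth} for $A^{\op}$, we get $\Hom(M^\vee,\cP'_{\ge1-r})=0$; that is, $M^{\vee\vee}\in\cC_{\ge r}$.

Now let $M\in\cC$ be arbitrary. Since biduality holds on $\cS$, the biduality maps of $M$ and $\tau_rM$ have isomorphic cones. This cone therefore lies in $\cC_{\ge r}$ for every $r$, and so it is zero. The same argument applies to $A^{\op}$, which proves condition (2).

Assume finally that $A$ is graded commutative. We have shown that (a) implies (c), and Proposition~\ref{prop:homfinite} shows that (d) implies (a). It remains to see that (c) implies (d). By Proposition~\ref{prop:examples}, the category $\Dqgr(A)$ is equivalent to $\cD_0$, so it is Hom-finite by Lemma~\ref{lem:approx}. This settles the case $a\ge0$. For $a<0$, note that a category $\langle\cB_1,\cB_2\rangle$ with Hom-finite components is Hom-finite if $\cB_1$ is right admissible, because maps from $\cB_1$ to $\cB_2$ can then be computed in $\cB_1$. Apply this inductively to the admissible decomposition in (c).
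\end{proof}

\begin{remark}\label{rem:sharp}
Condition $\chi^+$ is necessary in Theorem~\ref{main}. Without assuming it, suppose $a\le a(A)$ and that the relevant one of (1)--(3) holds. Statements (2) and (3) include the assertion that $\pi\colon\cD_{-a}\to\Dqgr(A)$ is an equivalence. In case (1), the category $\cD_{-a}$ contains $\cK$ and $A(1),\dots,A(a)$. Since $\pi$ is fully faithful on $\cD_{-a}$, it is again an equivalence. Now apply Proposition~\ref{prop:chi}.
\end{remark}

\begin{remark}
Full faithfulness of $\Theta$ for $A$ alone gives condition (3) of Definition~\ref{def:gor} and the conclusions of Theorem~\ref{thm:BS}, by Proposition~\ref{prop:converse} and Lemma~\ref{lem:orlov}. For noncommutative $A$, we have not determined whether the hypothesis on $A^{\op}$ can be dropped from Theorem~\ref{thm:gor}(b).
\end{remark}

\begin{example}
Let $A=\kk\oplus V$, where $V$ has dimension $e\ge1$, lies in bidegree $(1,0)$, and squares to zero. Then $a(A)=-1$, $\cK=\langle\kk\rangle$, and $\Theta=V[1]\otimes_\kk-$. So $\Dsg(A)$ has Grothendieck group $\Z[1/e]$, and $\End(q\kk)$ is the union of the matrix algebras $\mathrm{M}_{e^r}(\kk)$. Such descriptions for radical square zero algebras are due to Chen \cite{Chen} and Smith \cite{Smith}.

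Now let $R$ be the section ring of $L=\OO(e+1)$ on $\mathbb{P}^1$. Then $a(R)=1$ and $\pi\cK=L^\perp=\langle\OO(e)\rangle$. The kernel of $H^0(\OO(e))\otimes\OO\to\OO(e)$ is $\OO(-1)^{\oplus e}$, so $\Theta(\OO(e))=\OO(e)^{\oplus e}[1]$. Hence $\Dsg(R)\simeq\Dsg(A)$. The functor $\Theta$ is invertible only for $e=1$, which is the Gorenstein case.
\end{example}

We close this section with the dual of Theorem~\ref{main}.

\begin{thm}\label{thm:dual}
Let $A$ be as in Setup~\ref{setup}, and assume $\dim_\kk\uExt^*_A(M,A)_{\le i}<\infty$ for all $M\in\Dbgr(A)$ and $i\in\Z$. Fix $c\in\Z$ with $\uExt^*_A(\kk,A)_{<-c}=0$. Let $\cL$ consist of the $M\in\Dbgr(A)$ with $H(M)_{<0}=0$ and $\uExt^*_A(M,A)_{\le-c}=0$. Then $\Xi(M)=M_{\ge1}(1)$ preserves $\cL$, and $\pi$ induces an equivalence $\cL[\Xi^{-1}]\simeq\Dqgr(A)$. Moreover:
\begin{enumerate}
\item If $c\ge0$, then $\cL=\langle\mathcal{T},A(-c+1),\dots,A\rangle$, where $q\colon\mathcal{T}\to\Dsg(A)$ is an equivalence.
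\item If $c\le0$, then $q$ is fully faithful on $\cL$, and $\Dsg(A)=\langle q\kk(-c),\dots,q\kk(1),q\cL\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
Each $M$ lies in ${}^\perp\cP_{\ge j+1}$ for some $j$. The fiber of the coevaluation map
\[
M\to\Hom_\kk\bigl(\Hom^*(M,A(-j)),A(-j)\bigr)
\]
then lies in ${}^\perp\cP_{\ge j}$. By descending induction, $\cP_{\ge0}$ is left admissible. Now apply Lemma~\ref{lem:window} and Theorem~\ref{thm:abstract} to $\cC^{\op}$, as in Remark~\ref{rem:op}, with $a=-c$.
\end{proof}

Condition (1) of Definition~\ref{def:gor} alone implies the hypothesis of Theorem~\ref{thm:dual}. For example, Rogalski and Sierra constructed a Noetherian Koszul algebra $A$ of global dimension $4$ that is not Artin--Schelter Gorenstein \cite[Theorem 1.1]{RS}. Taking $c=4$ gives $\Dqgr(A)\simeq\langle A(-3),\dots,A\rangle[\Xi^{-1}]$.

\section{Application to singular equivalences}\label{sec:app}

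Kalck and Karmazyn showed that cyclic quotient surface singularities have the same singularity categories as certain finite dimensional algebras \cite{KK}. See \cite{Kalck,KP} for particular cones of higher dimension. Theorem~\ref{thm:tilting} gives such an algebra for every sufficiently ample cone over any smooth projective variety with a tilting bundle.

Recall that if $T$ is a tilting bundle on a smooth projective variety $X$, then $\Lambda=\End(T)$ has finite global dimension. Moreover, $-\Lo_\Lambda T\colon\Db(\Lambda)\to\Db(X)$ is an equivalence with inverse $\mathbf{R}\!\Hom(T,-)$ \cite[Theorem 7.6]{HV}.

\begin{proof}[Proof of Theorem~\ref{thm:tilting}]
Let $L_0$ be the given ample line bundle. After twisting $T$ by a power of $L_0$, we may assume that $T$ is globally generated and that $H^p(T\otimes L_0^j)=0$ for $p>0$ and $j\ge0$. Let $N$ be the kernel of $H^0(T)\otimes_\kk\OO_X\to T$; it carries a left $\Lambda$-action. Take $L=L_0^d$ with $d$ so large that
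\[
H^p(L^j)=H^p(N\otimes L^j)=\Ext^p(T,N\otimes L)=0\qquad\text{for all }p,j>0 .
\]
Let $U$ be the $\Lambda$-bimodule $\Hom(T,N\otimes L)$. Let $B=\Lambda\oplus U$ be the trivial extension, with $U$ in degree $1$.

We first construct a functor. There is an exact sequence of graded $\Lambda$-$R$-bimodules
\[
0\to\mathbf{N}\to\mathbf{M}\to\mathbf{T}\to0,
\]
where $\mathbf{N}=\bigoplus_{j\ge1}H^0(N\otimes L^j)$, $\mathbf{M}=H^0(T)\otimes_\kk R$, and $\mathbf{T}=\bigoplus_{j\ge0}H^0(T\otimes L^j)$. Let $u\in U$ act on $\mathbf{M}$ by the composite $\mathbf{M}\to\mathbf{T}\xrightarrow{u}\mathbf{N}(1)\to\mathbf{M}(1)$. Any two such operators compose to zero, so $\mathbf{M}$ is a graded $B$-$R$-bimodule. Set $G=-\Lo_B\mathbf{M}$.

We claim that the natural map $\Lambda\Lo_B\mathbf{M}\to\mathbf{T}$ is a quasi-isomorphism. The tilting equivalence gives $U\Lo_\Lambda T\cong N\otimes L$. Twisting by $L^{j-1}$ and taking cohomology gives $U\Lo_\Lambda\mathbf{T}_{j-1}\cong\mathbf{N}_j$ for $j\ge1$, and both sides vanish for $j\le0$. Choose a resolution $Q\to\mathbf{M}$ by free graded bimodules generated in nonnegative degrees. The sequence
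\[
0\to UQ\to Q\to Q/UQ\to0
\]
maps to the one above. Here $Q/UQ$ computes $\Lambda\Lo_B\mathbf{M}$, and $(UQ)_j=U\Lo_\Lambda(Q/UQ)_{j-1}$. If $Q/UQ\to\mathbf{T}$ is a quasi-isomorphism in internal degree $j-1$, then $UQ\to\mathbf{N}$ is one in degree $j$, and hence so is $Q/UQ\to\mathbf{T}$. The claim follows by induction on $j$.

Lemma~\ref{lem:datum} applies to $B$, because $\Lambda$ has finite global dimension. For $B$ we have $\cS_{\ge i}=\cC_{\ge i}$, $\cW_i=\cS_{<i}$ and $\cP_0\subseteq\cS_{<2}$. So Theorem~\ref{thm:abstract} applies with $a=-1$ and $\cK_B=\cS_0\simeq\Db(\Lambda)$. It also applies to $R$, with $a=0$ and $\cK_R=\cD_0$, as in the proof of Theorem~\ref{thm:geom}. By the claim, $G$ restricts on $\cK_B$ to
\[
-\Lo_\Lambda\mathbf{T}\cong\RG_{\ge0}(-\Lo_\Lambda T),
\]
which is an equivalence $\cK_B\to\cK_R$. The twists of $\cK_B$ generate $\Dbgr(B)$, so $G$ sends $\Dbgr(B)$ to $\Dbgr(R)$. It commutes with twists and preserves the subcategories $\cC_{\ge r}$ and $\cP_{<r}$. Hence it commutes with every $\lambda_r$. By Theorem~\ref{thm:abstract}, the induced functor $\Dsg(B)\to\Dsg(R)$ is the colimit of the equivalences $\cK_B(-r)\to\cK_R(-r)$, and so it is an equivalence.

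Now forget the gradings. Let $M$ and $M'$ be bounded complexes of finitely generated graded modules over $B$ or over $R$. Let $P$ be a bounded above resolution of $M'$ by finitely generated graded projectives. Every map from a perfect complex to $M'$ factors through some brutal truncation $P^{\ge-r}$. So in both the graded and the ungraded singularity category, the morphisms from $M$ to $M'$ are the colimit over $r$ of the morphisms $M\to P/P^{\ge-r}$ in the corresponding derived category. Consequently
\[
\Hom_{\Dusg}(M,M')\cong\bigoplus_j\Hom_{\Dsg}(M,M'(j)).
\]
Thus $G\colon\Dusg(B)\to\Dusg(R)$ is fully faithful on gradable objects. These include $\Lambda$, which generates $\Dusg(B)$ as a thick subcategory. Hence $G$ is fully faithful.

By the graded equivalence, the essential image of $G$ contains $\kk$. Since $X$ is smooth, $\operatorname{Spec}R$ is regular away from its vertex. Every object of $\Dusg(R)$ is a summand of a complex supported on the singular locus \cite[Proposition 2.7]{Orlov2}, so $\kk$ generates $\Dusg(R)$ as a thick subcategory. Therefore $G$ induces an equivalence of idempotent completions.
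\end{proof}

\begin{thebibliography}{KMV}

\bibitem[AZ]{AZ} M.~Artin and J.~J.~Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994).

\bibitem[AV]{AV} L.~L.~Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007).

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. \textbf{189} (2012).

\bibitem[Be]{Bel} A.~Beligiannis, \emph{The homological theory of contravariantly finite subcategories: Auslander--Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra \textbf{28} (2000).

\bibitem[Bo]{Boardman} J.~M.~Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. \textbf{239} (1999).

\bibitem[BSS]{BSS} M.~K.~Brown, A.~J.~Soto Levins, and P.~Sridhar, \emph{Existence of balanced dualizing dg-modules}, arXiv:2506.02398.

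\bibitem[BS]{BS} M.~K.~Brown and P.~Sridhar, \emph{Orlov's Theorem for dg-algebras}, arXiv:2312.17422.

\bibitem[BuS]{BuS} J.~Burke and G.~Stevenson, \emph{The derived category of a graded Gorenstein ring}, arXiv:1507.00830.

\bibitem[C]{Chen} X.-W.~Chen, \emph{The singularity category of an algebra with radical square zero}, Doc. Math. \textbf{16} (2011).

\bibitem[FIJ]{FIJ} A.~Frankild, S.~Iyengar, and P.~J{\o}rgensen, \emph{Dualizing differential graded modules and Gorenstein differential graded algebras}, J. London Math. Soc. \textbf{68} (2003).

\bibitem[H]{Heller} A.~Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. \textbf{74} (1968).

\bibitem[HV]{HV} L.~Hille and M.~Van den Bergh, \emph{Fourier--Mukai transforms}, in Handbook of Tilting Theory, Cambridge Univ. Press, 2007.

\bibitem[IY]{IY} O.~Iyama and D.~Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov and Amiot--Guo--Keller}, arXiv:1702.04475.

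\bibitem[K]{Kalck} M.~Kalck, \emph{A new equivalence between singularity categories of commutative algebras}, Adv. Math. \textbf{390} (2021).

\bibitem[KK]{KK} M.~Kalck and J.~Karmazyn, \emph{Noncommutative Kn\"orrer type equivalences via noncommutative resolutions of singularities}, arXiv:1707.02836.

\bibitem[KP]{KP} M.~Kalck and N.~Pavic, \emph{Categorical absorptions of cone singularities}, preprint.

\bibitem[KMV]{KMV} B.~Keller, D.~Murfet, and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011).

\bibitem[KV]{KV} B.~Keller and D.~Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris \textbf{305} (1987).

\bibitem[MY]{MY} H.~Minamoto and K.~Yamaura, \emph{The Happel functor and homologically well-graded Iwanaga--Gorenstein algebras}, J. Algebra \textbf{565} (2021).

\bibitem[O1]{Orlov} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. \textbf{270} (2009); arXiv:math/0503632.

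\bibitem[O2]{Orlov2} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011).

\bibitem[RS]{RS} D.~Rogalski and S.~J.~Sierra, \emph{Some noncommutative projective surfaces of GK-dimension 4}, arXiv:1101.0737.

\bibitem[S]{Smith} S.~P.~Smith, \emph{Category equivalences involving graded modules over path algebras of quivers}, Adv. Math. \textbf{230} (2012).

\bibitem[V]{VdB} M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997).

\bibitem[Y]{Yek} A.~Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra \textbf{153} (1992).

\end{thebibliography}
\end{document}
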